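# Finite-sample tests for the dimension of the effective dimension reduction space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar response depends on a Hilbert-space-valued predictor through $K$ linear projections, and $K$ is to be determined from sample principal component scores. For Gaussian predictors and a fixed number of scores, Li and Hsing (2010) bounded their test statistics asymptotically by $\chi^2$ variables. We prove a bound that holds at every sample size $n$, jointly for all numbers of scores up to $n-1$, with no condition on the covariance operator or the link function. It gives tests of guaranteed level, and it shows that the $\chi^2$ calibration with $N$ scores can exceed its level only by a factor $1+O(N/n)$. The bound is asymptotically attained as $N\to\infty$. We also disprove the conjecture of Li and Hsing that their bound extends to elliptically contoured predictors, and we give a modified test for which it does extend.

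*Key words:* adaptive Neyman test, elliptically contoured distribution, functional data, rank test, rotation invariance, sliced inverse regression.

## 1. Introduction

Sliced inverse regression (SIR) was introduced by Li (1991) to estimate the effective dimension reduction (EDR) space of a regression, and Ferré and Yao (2003) carried it over to functional predictors. Minimax rates for functional SIR are now available [Chen et al. (2023)]. Applying the method requires the dimension $K$ of the EDR space. General rank procedures, such as those of Bura and Yang (2011), Luo and Li (2016) and Chen and Fang (2019), are asymptotic and concern a matrix of fixed size.

For functional and high-dimensional data, Li and Hsing (2010), hereafter LH, test $K\le k$ by applying SIR to the first $m$ sample principal component scores. For a Gaussian predictor, their Theorem 3.1 shows that the statistic is asymptotically $\chi^2$ when the population SIR matrix has rank $k$, and asymptotically bounded by that law when the rank is smaller. Their Theorem 3.4 makes the bound joint over $m\le N$. Both results keep $m$ and $N$ fixed and assume distinct eigenvalues, because the proofs expand the sample eigenfunctions. For elliptically contoured predictors, LH treat rank $k$ and conjecture the bound for smaller ranks.

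Finite-sample results are known in two special situations. The first is $k=0$, where one tests for no effect. Läuter, Glimm and Kropf (1998) obtained exact tests from principal component scores by rotation invariance; see also Langsrud (2005) and, for the functional linear model, Hilgert, Mas and Verzelen (2013). The second is the classical normal model in which all coordinates of a low-dimensional vector are used. There Schott (1984) gave optimal bounds for dimensionality tests, and Guggenberger et al. (2012) used a related bound for instrumental variables. We know of no finite-sample result for $k\ge1$ with estimated principal components. In that case the null distribution depends on the unknown directions, link and covariance operator, and the directions need not lie in the span of the retained components.

This paper removes the dependence on all three. Our main result, Theorem 3.1, bounds the whole sequence of LH statistics by a sequence whose law depends only on $n$, $k$ and the number of slices. The proof combines rotation invariance with the variational argument of LH's Proposition 3.2. The new step is to rotate a subspace orthogonal both to the unobserved indices and to $k$ suitably chosen slice contrasts. This accounts for the estimation of the principal components exactly, so no perturbation expansion is needed. We then show that the bound is asymptotically sharp, refute the elliptical conjecture, and repair the elliptical test.

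Section 2 sets out the model and notation. The results are stated in Section 3 and proved in the Appendix.

## 2. Model assumptions and preliminaries

Let $(X_i,Y_i)$, $1\le i\le n$, be i.i.d. copies of $(X,Y)$, where $X$ takes values in a separable Hilbert space $\mathcal H$. The multiple-index model is
$$
Y=f(\langle\beta_1,X\rangle,\dots,\langle\beta_K,X\rangle,\varepsilon),\tag{2.1}
$$
with $\varepsilon$ independent of $X$. We test $K\le k$; our $k$ is LH's $K_0$.

We write $P_{\mathcal L}$ for the orthogonal projection onto a subspace $\mathcal L$. The $j$th largest eigenvalue and singular value of a matrix are $\lambda_j$ and $\sigma_j$, and $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms.

### 2.1. Principal components and slices

Let $\omega_1\ge\omega_2\ge\cdots$ and $\psi_j$ be the eigenvalues and eigenfunctions of the covariance operator of $X$, and put $\eta_j=\omega_j^{-1/2}\langle\psi_j,X-\mathbb EX\rangle$.

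The Gram matrix $(\langle X_i-\bar X,X_l-\bar X\rangle)_{i,l}$ acts on $\mathbf 1^\perp\subset\mathbb R^n$. Let $u_1,\dots,u_{n-1}$ be its orthonormal eigenvectors there, in decreasing order of eigenvalue. If an eigenvalue is repeated, zero included, we use a uniformly distributed orthonormal basis of its eigenspace. The standardized sample scores are $\hat\eta_{ij}=\sqrt n\,u_{ji}$. Put $U_m=[u_1,\dots,u_m]$, and let $\mathcal U_m$ be its column space.

Divide the observations into $H$ nonempty slices by any rule that depends only on $Y_1,\dots,Y_n$. If prescribed intervals $S_1,\dots,S_H$ leave a slice empty, we split another slice, which can only increase the statistics (2.2). Let $n_h$ be the slice sizes, $\hat p_h=n_h/n$, and $\hat\vartheta_h$ the mean of $(\hat\eta_{i1},\dots,\hat\eta_{im})^T$ in slice $h$. Let $\mathcal S\subset\mathbf 1^\perp$ be the $(H-1)$-dimensional space of centered vectors that are constant on slices. The SIR matrix and the LH statistic are
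$$
\hat V_m=\sum_h\hat p_h\hat\vartheta_h\hat\vartheta_h^T=U_m^TP_{\mathcal S}U_m,\qquad T_m=n\sum_{j=k+1}^m\lambda_j(\hat V_m).\tag{2.2}
$$
For prescribed intervals of positive probability, $V_m$ denotes the population version of $\hat V_m$, and $K_{(m)}$ its rank.

### 2.2. The distribution of the predictor

We use one of two null hypotheses.

**(G)** $X=\mu+LW+Z$, where $W$ is a random vector in $\mathbb R^k$, $L:\mathbb R^k\to\mathcal H$ is linear, and $Z$ is a centered Gaussian element independent of $(W,Y)$.

**(E)** Model (2.1) holds with $K\le k$, and $X=\mu+\Theta\check X$. Here $\check X$ is centered Gaussian, and $\Theta>0$ is independent of $\check X$ with $\mathbb E\Theta^2=1$ and $\mathbb E\Theta^4<\infty$.

If $X$ is Gaussian and (2.1) holds with $K\le k$, then (G) holds. Indeed, take $W$ to be the vector of indices, padded with zeros, and $Z=X-\mathbb E(X\mid W)$. Condition (G) is more general, since the law of $(W,Y)$ is arbitrary. Condition (E) is LH's elliptical assumption when the covariance operator has infinite rank.

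## 3. Testing the dimension of the EDR space

Throughout, put
$$
d=H-1-k\ge1,\qquad \nu=n-1-2k\ge d .
$$
Let $\mathcal X_j$ be the sum of the first $j$ terms of an i.i.d. $\chi^2_d$ sequence.

### 3.1. A finite-sample bound

Let $G$ be a $\nu\times d$ matrix of independent standard normal variables, and let $G_j$ consist of its first $\min(j,\nu)$ rows. Define
$$
B_j=n\operatorname{tr}\{(G^TG)^{-1}G_j^TG_j\},\qquad j\ge1 .
$$
For each $j<\nu$, the variable $B_j/n$ has the null distribution of a Pillai trace.

**Theorem 3.1.** *Assume* (G). *The vector $(T_{k+1},\dots,T_{n-1})$ can be coupled with $G$ so that, almost surely,*
$$
T_m\le B_{m-k}\qquad\text{for all }k<m\le n-1.\tag{3.1}
$$
*For $k=0$, equality holds.*

Thus any coordinatewise nondecreasing function of the $T_m$ can be calibrated by applying the same function to the $B_{m-k}$, which are easy to simulate. The resulting test has level at most $\alpha$ for every $n$ and every distribution satisfying (G). No moment, eigenvalue spacing or signal strength condition is involved.

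In particular, $m$ may be chosen after seeing the data, provided the critical boundary is simultaneous in $m$. The theorem also covers directions that SIR cannot detect, as with a symmetric link. The proof of LH's Lemma 1 uses the orthogonality of the null space of $V_m$ to the truncated directions, and this can fail in such models.

The next result quantifies the $\chi^2$ calibration. A set is called increasing if its indicator is coordinatewise nondecreasing.

**Theorem 3.2.** *Assume* (G), *$n\ge2H+4$ and $k<N\le n/2$. There is a constant $C$, depending only on $H$, such that for every increasing Borel set $\mathcal D\subset\mathbb R^{N-k}$,*
$$
\mathbb P\{(T_m)_{k<m\le N}\in\mathcal D\}\le\Bigl(1+\frac{CN}{n}\Bigr)\,\mathbb P\{(\mathcal X_{m-k})_{k<m\le N}\in\mathcal D\}.
$$

Fixing $N$ and letting $n\to\infty$ recovers LH's Theorems 3.1(ii) and 3.4. Theorem 3.2 shows that their Gaussian tests are valid uniformly over (G) for every $N=o(n)$. Since the error is relative, this remains true for arbitrarily small levels.

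### 3.2. Adaptive Neyman tests with many components

The adaptive Neyman statistic of LH, modeled on that of Fan (1996), is
$$
T^{\max}_N=\max_{k<m\le N}\frac{T_m-(m-k)d}{\sqrt{2(m-k)d}} .
$$
Define $B_N^{\max}$ in the same way with $B_{m-k}$ in place of $T_m$. We reject when $T_N^{\max}$ exceeds the $1-\alpha$ quantile of $B_N^{\max}$.

Let $\hat K$ be the first $k\in\{0,\dots,H-2\}$ that is not rejected, and $\hat K=H-1$ if all are rejected. For Gaussian $X$ in (2.1), Theorem 3.1 gives
$$
\mathbb P(\hat K>K)\le\alpha\tag{3.2}
$$
whenever $n\ge 2H-2$ and $H-1\le N\le n-1$.

We now show that little is lost in (3.1) when $k$ directions are detectable. The following condition is void for $k=0$.

**(S)** For some fixed $m_0>k$ and $a>0$, we have $\mathbb P\{\lambda_k(\hat V_{m_0})\ge a\}\to1$.

**Theorem 3.3.** *Fix $H$ and $k$. Assume* (G) *and* (S), *where the model may depend on $n$, and let $m_0\le N=o(n)$. In the coupling of Theorem 3.1,*
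$$
\max_{m_0\le m\le N}\frac{B_{m-k}-T_m}{\log(m+1)}=O_p(1).\tag{3.3}
$$
*If also $J=N-k\to\infty$, then $(T_N-Jd)/\sqrt{2Jd}$ is asymptotically standard normal, and*
$$
\mathbb P(a_JT_N^{\max}-b_J\le x)\to\exp(-e^{-x}),\tag{3.4}
$$
*where $a_J=(2\log\log J)^{1/2}$ and $b_J=2\log\log J+\frac12\log\log\log J-\frac12\log(4\pi)$. The rejection probability of the adaptive Neyman test then tends to $\alpha$.*

**Corollary 3.4.** *Consider a fixed model* (2.1) *with Gaussian $X$ and $H\ge K+2$ prescribed slices, and suppose that $K_{(m)}=K$ for some $m$. Let $N\to\infty$ with $N=o(n)$. Then $\mathbb P(\hat K=K)\to1-\alpha$. If instead $\alpha=\alpha_n\to0$ with $\log\alpha_n=o(n)$, then $\mathbb P(\hat K=K)\to1$.*

### 3.3. Elliptically contoured predictors

In this subsection the slices are prescribed intervals of positive probability. Put $\tau_h=\mathbb E(\Theta^2\mid Y\in S_h)$. For positive weights $t=(t_1,\dots,t_H)$, define the symmetric matrix $\hat\Sigma_m(t)$ by
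$$
v^T\hat\Sigma_m(t)v=\min_{c\in\mathbb R}\sum_h\hat p_h(v^T\hat\vartheta_h-c)^2/t_h .\tag{3.5}
$$
LH estimate $\tau_h$ by $\hat\tau_h$, the average variance in slice $h$ of the scores along the last $m-k$ eigenvectors of $\hat V_m$. Their adjusted statistic is
$$
T_m^*=n\sum_{j>k}\lambda_j\{\hat\Sigma_m(\hat\tau)\}.
$$
To match this with their notation, observe that their matrix $\widehat W_{(m)}$ equals $\widehat B_{(m)}\widehat\Lambda^{-1}$ times the projection orthogonal to $\widehat\Lambda^{-1}\widehat{\mathbf g}$.

LH's Theorem 3.3 states that $T_m^*$ tends in law to $\chi^2_{(m-k)d}$ when $K_{(m)}=k$. Just before that theorem, they conjecture that this law is an asymptotic upper bound when $K_{(m)}<k$. The conjecture fails for every nonconstant $\Theta$ and at every level.

**Theorem 3.5.** *Let $\Theta$ be as in* (E) *and nonconstant, and let $x>0$. There is a model satisfying* (E) *with this $\Theta$, with $\mathcal H=\mathbb R^6$, distinct eigenvalues, $K=k=2$, $H=4$ and $K_{(3)}=1$, such that*
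$$
\liminf_{n\to\infty}\mathbb P(T_3^*>x)>\mathbb P(\chi^2_1>x).
$$
*The same inequality holds for $T_3$.*

Here $m=3$, so $(m-k)d=1$. The example includes multivariate $t$ predictors with more than four degrees of freedom. Chen and Fang (2019) showed that other rank tests can over-reject below the hypothesized rank. In the present problem the cause is a correlation between the slice means and the error in the sample eigenfunctions.

This suggests computing the eigenfunctions from separate data. Let $N\ge2k+1$, and let $\tilde\psi_1,\dots,\tilde\psi_N\in\mathcal H$ be independent of the sample. Assume that, given these elements, the variables $\langle\tilde\psi_j,X\rangle$ have a nonsingular covariance matrix. The leading eigenfunctions of a pilot sample of size greater than $N$ qualify if the covariance operator has rank at least $N$. The modified statistic is computed as follows.

1. Center the vectors $(\langle\tilde\psi_j,X_i\rangle)_{i\le n}$, orthonormalize them in the order $j=1,\dots,N$, and multiply by $\sqrt n$. Use the results as scores.
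2. Let $\tilde\tau_h$ be the median eigenvalue of the covariance matrix, within slice $h$, of the first $2k+1$ scores.
3. Put $\tilde T_m=n\sum_{j>k}\lambda_j\{\hat\Sigma_m(\tilde\tau)\}$, with (3.5) formed from these scores.

**Theorem 3.6.** *Consider a fixed model satisfying* (E).

(i) *If $N=o(\sqrt n)$, then, uniformly over increasing Borel sets $\mathcal D$,*
$$
\mathbb P\{(\tilde T_m)_{k<m\le N}\in\mathcal D\}\le\mathbb P\{(\mathcal X_{m-k})_{k<m\le N}\in\mathcal D\}+o(1).
$$

(ii) *If $k<m\le N$ are fixed, $K_{(m)}=k$, and $\tilde\psi_j\to\psi_j$ in probability up to sign for $j\le m$, then $\tilde T_m$ tends in law to $\chi^2_{(m-k)d}$.*

Part (i) is the conjectured bound for the modified statistic, jointly in a growing number of components. By part (ii), the modification keeps the exact limit in the regular case. The pilot sample may be a vanishing fraction of the data.

### 3.4. Discussion

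(a) Condition (G) is preserved by bounded linear maps of $X$ and by the addition of independent Gaussian noise. Theorems 3.1 and 3.2 therefore apply to noisy curves on a common grid, with or without a fixed linear smoother. For Gaussian errors, this answers the question on measurement error in Section 3.3(a) of LH.

(b) The parameter $\nu$ cannot be increased by more than $k$. Let $W$ list the indicators of $k$ slices, and let $X=(W,Z')\in\mathbb R^m$ with $Z'$ an independent standard normal vector. Then $\mathcal U_m$ is the sum of a $k$-dimensional subspace of $\mathcal S$ and a uniform $(m-k)$-dimensional subspace of its complement in $\mathbf 1^\perp$. Hence $T_m$ has the law of $B_{m-k}$ with $\nu+k$ in place of $\nu$.

(c) Theorem 3.5 establishes a strict violation, but we do not claim that it is numerically large. Theorem 3.6 is asymptotic, and it does not cover finite-dimensional elliptical laws that are not Gaussian scale mixtures. We do not study optimality of power.

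## Appendix: Proofs

Subspaces and bases below are chosen measurably, for instance by Gram–Schmidt orthogonalization. We use Ky Fan's principle: the sum of the $j$ smallest eigenvalues of a symmetric matrix is the minimum trace of its compressions to $j$-dimensional subspaces.

### A.1. Two matrix lemmas

**Lemma 1.** *Let $\mathcal L_1\subset\mathcal L_2\subset\cdots$ be subspaces of a Euclidean space with $\dim\mathcal L_j=j$. Let $R$ be symmetric, with $\|R\|\le1$ and range contained in an $r$-dimensional space $\mathcal R$. There is an orthonormal basis $e_1,\dots,e_r$ of $\mathcal R$ such that $RP_{\mathcal L_j}R\le\Pi_j$ for all $j$, where $\Pi_j$ projects onto $\operatorname{span}(e_1,\dots,e_{\min(j,r)})$.*

*Proof.* The spaces $R\mathcal L_j$ increase by at most one dimension at each step. We can therefore choose the basis so that $R\mathcal L_j$ lies in the range of $\Pi_j$. The matrix $RP_{\mathcal L_j}R$ is nonnegative definite, has norm at most one, and has range $R\mathcal L_j$. The inequality follows. ∎

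**Lemma 2.** *Let $M=[A,C]$, where $A$ has $k$ columns, $C$ has $d$ columns and $\sigma_k(A)^2\ge b>0$. Write $C=C_\parallel+C_\perp$, where $C_\parallel$ is the projection of $C$ onto the column space of $A$. If $\|C_\perp\|^2\le b/2$, then for $1\le j\le d$,*
$$
\frac{\lambda_j(C_\perp^TC_\perp)}{1+2\|C_\parallel\|^2/b}\le\lambda_{k+j}(M^TM)\le\lambda_j(C_\perp^TC_\perp).
$$

*Proof.* The matrix $M-[0,C_\perp]$ has rank $k$, so Weyl's inequality gives the upper bound.

Write $C_\parallel=AF$, so that $\|F\|^2\le\|C_\parallel\|^2/b$. With $x'=x+Fy$,
$$
\frac{|Ax+Cy|^2}{|x|^2+|y|^2}\ge\frac{b|x'|^2+|C_\perp y|^2}{2|x'|^2+(1+2\|F\|^2)|y|^2}.
$$
The generalized eigenvalues of the right side are $b/2$, repeated $k$ times, followed by the numbers $\lambda_j(C_\perp^TC_\perp)/(1+2\|F\|^2)$. The map $(x,y)\mapsto(x',y)$ is invertible, so the Courant–Fischer theorem gives the lower bound. ∎

### A.2. Proof of Theorem 3.1

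Condition on $(W_i,Y_i)_{i\le n}$. Let $\mathcal W\subset\mathbf 1^\perp$ be spanned by the centered columns of the $n\times k$ matrix with rows $W_i^T$. Since $\dim\mathcal W\le k$, we can choose a $d$-dimensional space $\mathcal E\subset\mathcal S\cap\mathcal W^\perp$. Its orthogonal complement $\mathcal A$ in $\mathcal S$ has dimension $k$. Since $\dim(\mathcal W+\mathcal A)\le2k$, we can also choose $\mathcal R$ with
$$
\mathcal E\subset\mathcal R\subset\mathbf 1^\perp\cap\mathcal W^\perp\cap\mathcal A^\perp,\qquad\dim\mathcal R=\nu .
$$
These spaces are all fixed under the conditioning.

*Step 1: invariance.* Let $O$ be an orthogonal matrix that is the identity on $\mathcal R^\perp$. It fixes $\mathbf 1$ and $\mathcal W$, so
$$
\sum_lO_{il}(X_l-\bar X)=L(W_i-\bar W)+Z_i'-\bar Z',\qquad Z_i'=\sum_lO_{il}Z_l .
$$
The $Z_i$ are conditionally i.i.d. centered Gaussian, so $(Z_i')$ has the same law as $(Z_i)$. The law of the Gram matrix is therefore invariant under conjugation by $O$. By the rule for ties, $(O\mathcal U_m)_m$ has the same joint law as $(\mathcal U_m)_m$.

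Now draw $O$ from the Haar measure on this group, conditionally independently of the data. We have $O^TP_{\mathcal S}O=P_{\mathcal A}+P_{\mathcal E'}$, where $\mathcal E'=O^T\mathcal E$. Hence the eigenvalues of the matrices $\hat V_m$, jointly in $m$, have the same law as those of
$$
V_m'=U_m^T(P_{\mathcal A}+P_{\mathcal E'})U_m .\tag{A.1}
$$
Given the data, $\mathcal E'$ is a uniformly distributed $d$-dimensional subspace of $\mathcal R$. We take $n\sum_{j>k}\lambda_j(V_m')$ as our version of $T_m$.

*Step 2: a deterministic bound.* The spaces $\mathcal U_{j+k}\cap\mathcal A^\perp$ are nested and have dimension at least $j$. Choose nested $j$-dimensional subspaces $\mathcal L_j\subset\mathcal U_{j+k}\cap\mathcal A^\perp$. Apply Lemma 1 with $R=P_{\mathcal R}$ to obtain $e_1,\dots,e_\nu$ and $\Pi_j$. None of these choices involves $O$.

Ky Fan's principle, together with $\mathcal L_j\perp\mathcal A$ and $\mathcal E'\subset\mathcal R$, gives
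$$
\frac{T_{j+k}}n\le\operatorname{tr}(P_{\mathcal L_j}P_{\mathcal E'})=\operatorname{tr}(P_{\mathcal R}P_{\mathcal L_j}P_{\mathcal R}P_{\mathcal E'})\le\operatorname{tr}(\Pi_jP_{\mathcal E'}).\tag{A.2}
$$

*Step 3: the law of the bound.* Because $\mathcal E'$ is uniform given the data, we may generate it as the column space of $[e_1,\dots,e_\nu]G$, with $G$ independent of the data. The last term of (A.2) is then $B_j/n$ for every $j$.

If $k=0$, then $\mathcal R=\mathbf 1^\perp$ and $\mathcal L_j=\mathcal U_j$, and (A.2) consists of equalities. ∎

### A.3. Proof of Theorem 3.2

We use a density comparison of the kind developed by Diaconis, Eaton and Lauritzen (1992). Put $J=N-k$ and $Q=\sqrt n\,G(G^TG)^{-1/2}$. Then $B_j$ is the sum of squares of the first $j$ rows of $Q$.

Let $w_r$ be the standard $d\times d$ Wishart density with $r$ degrees of freedom, and let $\phi$ be the standard normal density on $J\times d$ matrices. The assumptions give $\nu-J\ge d+2$. Thus $w_{\nu-J}$ is continuous and is maximal at $(\nu-J-d-1)I$.

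Given $G^TG=s$, the matrix $G_J$ has density $\phi(g)\,w_{\nu-J}(s-g^Tg)/w_\nu(s)$. Since $Q$ is independent of $G^TG$, this is also the density of $Q_J(s/n)^{1/2}$, where $Q_J$ consists of the first $J$ rows of $Q$. Both descriptions are continuous in $s$, so we may take $s=nI$. The density of $Q_J$ is therefore at most $\Lambda\phi$, where
$$
\Lambda=\frac{w_{\nu-J}\{(\nu-J-d-1)I\}}{w_\nu(nI)} .
$$

For bounded $c$, Stirling's formula applied to the Wishart density gives
$$
\log w_r\{(r+c)I\}=c_d-\tfrac14d(d+1)\log r+O(1/r),
$$
where $c_d$ depends only on $d$. Also, $\nu-J\ge n/2-1-k$ is at least a positive multiple of $n$, with the multiple depending only on $H$. It follows that
$$
\log\Lambda=\tfrac14d(d+1)\log\frac{\nu}{\nu-J}+O(1/n)=O(N/n).
$$
Hence, for every Borel set $\mathcal D$,
$$
\mathbb P\{(B_j)_{j\le J}\in\mathcal D\}\le(1+CN/n)\,\mathbb P\{(\mathcal X_j)_{j\le J}\in\mathcal D\}.\tag{A.3}
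$$
For increasing $\mathcal D$, combine this with Theorem 3.1. ∎

### A.4. Proofs of Theorem 3.3 and Corollary 3.4

*Proof of Theorem 3.3.* For $k=0$ the left side of (3.3) is zero, so let $k\ge1$. Let $A_0$ and $E$ have orthonormal columns spanning $\mathcal A$ and $\mathcal E'$. Then $V_m'=MM^T$, with $M=[A,C]$, $A=U_m^TA_0$ and $C=U_m^TE$.

Given the data, $P_{\mathcal E'}$ has mean $(d/\nu)P_{\mathcal R}$. Therefore
$$
\max_{m\le N}\|C\|^2\le\|U_N^TE\|_F^2=O_p(N/n)=o_p(1).
$$
By interlacing, $\lambda_k(V_m')$ is nondecreasing in $m$. So (S) implies that, with probability tending to one, $\sigma_k(A)^2\ge a/2$ and $\|C\|^2\le a/4$ for all $m_0\le m\le N$.

On this event $\mathcal L_{m-k}=\mathcal U_m\cap\mathcal A^\perp$. Writing $P_m=P_{\mathcal L_{m-k}}$, we have
$$
\|C_\perp\|_F^2=\operatorname{tr}(P_mP_{\mathcal E'})\le d,\qquad\|C_\parallel\|_F^2=\operatorname{tr}\{(P_{\mathcal U_m}-P_m)P_{\mathcal E'}\}.
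$$
Lemma 2 gives $T_m/n\ge\|C_\perp\|_F^2-(4d/a)\|C_\parallel\|_F^2$. Thus $B_{m-k}-T_m\le n\operatorname{tr}(D_mP_{\mathcal E'})$, where
$$
D_m=(\Pi_{m-k}-P_{\mathcal R}P_mP_{\mathcal R})+(4d/a)P_{\mathcal R}(P_{\mathcal U_m}-P_m)P_{\mathcal R}.
$$

The matrix $D_m$ is nonnegative definite and independent of $G$. Its first term has trace at most $\operatorname{tr}\{P_m(I-P_{\mathcal R})\}$. This is at most $k$, because $\mathcal R$ has codimension $k$ in $\mathbf 1^\perp\cap\mathcal A^\perp$. Hence $\operatorname{tr}D_m\le t_0:=k(1+4d/a)$.

Express $D_m$ in the basis $e_1,\dots,e_\nu$. Then
$$
n\operatorname{tr}(D_mP_{\mathcal E'})\le\frac{n}{\lambda_d(G^TG)}\operatorname{tr}(G^TD_mG),
$$
and the first factor tends to one in probability. Given the data,
$$
\mathbb E\exp\Bigl\{\frac{\operatorname{tr}(G^TD_mG)}{4t_0}\Bigr\}=\prod_i\Bigl(1-\frac{\lambda_i(D_m)}{2t_0}\Bigr)^{-d/2}\le2^{d/2}.
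$$
So $\operatorname{tr}(G^TD_mG)$ exceeds $4t_0\{t+2\log(m+1)\}$ with probability at most $2^{d/2}e^{-t}(m+1)^{-2}$. Summing over $m$ proves (3.3).

Now let $k\ge0$ and $J\to\infty$. By (A.3), the total variation distance between $(B_j)_{j\le J}$ and $(\mathcal X_j)_{j\le J}$ tends to zero. The normal limit follows from this and (3.3).

The theorem of Darling and Erdős (1956) states that $a_J\max_{j\le J}j^{-1/2}\sum_{i\le j}\xi_i-b_J$ has the limit law in (3.4), for i.i.d. $\xi_i$ with mean zero, unit variance and finite third absolute moment. Hence (3.4) holds for $B_N^{\max}$.

By the law of the iterated logarithm, the terms of $B_N^{\max}$ with $j\le\log J$ are uniformly $o_p(a_J)$. With probability tending to one, the maximum is therefore attained at some $j>\log J$. By (3.1) and (3.3),
$$
0\le B_N^{\max}-T_N^{\max}=O_p\bigl(\log\log J/\sqrt{\log J}\bigr)=o_p(1/a_J).
$$
This proves (3.4). The two maxima have the same continuous limit law, so the rejection probability tends to $\alpha$. ∎

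*Proof of Corollary 3.4.* For $K\ge1$, choose $m_1$ with $K_{(m_1)}=K$ and $\omega_{m_1}>\omega_{m_1+1}$. This is possible because $\omega_j\to0$. Consistency of the sample eigenprojection [Dauxois, Pousse and Romain (1982)] gives $\lambda_K(\hat V_{m_1})\to\lambda_K(V_{m_1})>0$ in probability. By interlacing, (S) holds for $k=K$. Moreover, for each $k<K$, the statistic $T_N^{\max}$ exceeds a positive multiple of $n$ with probability tending to one.

The inequality $\mathbb P(\chi_r^2\ge r+2\sqrt{rt}+2t)\le e^{-t}$ of Laurent and Massart (2000), a union bound and (A.3) show that the critical values are $O\{\log(N/\alpha)\}=o(n)$. Hence $\mathbb P(\hat K<K)\to0$. The two claims follow from Theorem 3.3 and (3.2), respectively. ∎

### A.5. Proof of Theorem 3.5

Indices $j$ run over $1,2,3$ and indices $\ell$ over $4,5,6$.

*Step 1: constants.* Put $v_j=\mathbb E\Theta^4\sum_\ell(\ell-j)^{-2}$; these three numbers are distinct. Choose a $3\times2$ matrix $P$ with orthonormal columns orthogonal to $(1,1,1)^T$ such that
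$$
P^T\operatorname{diag}(v_j)P=\operatorname{diag}(\gamma_1^2,\gamma_2^2),\qquad\gamma_1,\gamma_2>0.
$$
The linear map $r\mapsto P^T\operatorname{diag}(r)P$ on $\mathbb R^3$ is injective. To see this, evaluate the quadratic form at differences of coordinate vectors, which recovers all the sums $r_j+r_{j'}$. The map sends constant vectors to multiples of the identity, so $\gamma_1\ne\gamma_2$. By counting dimensions, it is onto the symmetric $2\times2$ matrices.

The Cauchy matrix $((\ell-j)^{-1})$ is invertible. We can therefore choose $c_4,c_5,c_6$ so that $r_j=\sum_\ell c_\ell/(\ell-j)$ satisfies
$$
P^T\operatorname{diag}(r_j)P=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{A.4}
$$
Let $b=b_0(1,1,1,c_4,c_5,c_6)^T$, with $b_0>0$ chosen so that $|b|=1$.

*Step 2: the model.* Let $g\sim N(0,I_6)$ be independent of $\Theta$, and put $\eta=\Theta g$. Let $X$ have coordinates $\sqrt{\omega_i}\,\eta_i$, where $\omega_i=1+\delta(6-i)$ and $\delta>0$. The indices are
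$$
W_1=b^T\eta,\qquad W_2=(\eta_4+\eta_5+\eta_6)/\sqrt3 .
$$
Define the odd function
$$
q(w)=\operatorname{sign}(w)\{I(|w|>1)-c_0\},\qquad c_0=\frac{\mathbb E\{|W_1|I(|W_1|>1)\}}{\mathbb E|W_1|}.
$$
Then $|q|\le1$ and $\mathbb E\{W_1q(W_1)\}=0$.

We claim that $\kappa:=\mathbb E\{\Theta^2W_1q(W_1)\}>0$. Under the measure tilted by $|W_1|=\Theta|b^Tg|$, the variables $\Theta$ and $b^Tg$ remain independent. The ratio $\kappa/\mathbb E|W_1|$ is the tilted covariance of $\Theta^2$ and $I(\Theta|b^Tg|>1)$. The conditional mean of this indicator is strictly increasing in $\Theta$, and $\Theta$ is nonconstant, so the claim follows.

Let $Y$ take four values, each forming one slice. Identify them with the pairs $(s_1,s_2)\in\{-1,1\}^2$, and put $s_3=s_1s_2$. For $0<\epsilon<1/3$, set
$$
\mathbb P\{Y=(s_1,s_2)\mid X\}=\tfrac14\bigl\{1+\tfrac13s_1\operatorname{sign}W_1+\tfrac13s_2\operatorname{sign}W_2+\epsilon s_3q(W_1)\bigr\}.
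$$
This has the form (2.1). By the symmetry of $g$, the response $Y$ is uniform and independent of $\Theta$. Thus every $\tau_h$ equals one, and $s=(s_1,s_2,s_3)^T$, regarded as a function of $Y$, has mean zero and identity covariance. With $\kappa_0=\mathbb E|W_1|/3$,
$$
\mathbb E(\eta s_1)=\kappa_0b,\qquad\mathbb E(\eta s_2)=\frac{\kappa_0}{\sqrt3}(0,0,0,1,1,1)^T,\qquad\mathbb E(\eta s_3)=0 .
$$
Consequently $K=2$ and $K_{(3)}=1$. The law of $(\eta,Y)$ does not depend on $\delta$.

*Step 3: the limit in $n$.* Let $\hat M$ be the $3\times3$ matrix with rows $n^{-1}\sum_i\hat\eta_{ij}s(Y_i)^T$. Then $\hat V_3=\hat M\hat\Omega^{-1}\hat M^T$, where $\hat\Omega$, the sample covariance of $s$, tends to $I$. Align the signs of the sample eigenvectors $\hat\psi_j$ with the $\psi_j$. The first column of $\hat M$ tends to $\kappa_0b_0(1,1,1)^T$.

The last eigenvector of $\hat V_3$ is therefore asymptotically orthogonal to $(1,1,1)^T$. For a unit vector $v$ in that orthogonal plane, $v^T(g_1,g_2,g_3)^T$ is independent of $(\Theta,Y)$. So the variance of the scores along $v$ equals one in each slice, and $\hat\tau_h\to1$. By (3.5),
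$$
\hat V_3/\max_h\hat\tau_h\le\hat\Sigma_3(\hat\tau)\le\hat V_3/\min_h\hat\tau_h .
$$
Hence both $T_3$ and $T_3^*$ equal $\{1+o_p(1)\}\,n\lambda_3(\hat M^T\hat M)$.

Taking the inner product of the sample eigenvector equation with $\psi_\ell$ gives
$$
\langle\hat\psi_j,\psi_\ell\rangle=\frac{\sqrt{\omega_j\omega_\ell}}{\omega_j-\omega_\ell}\,\frac1n\sum_i\eta_{ij}\eta_{i\ell}+o_p(n^{-1/2}).
$$
Substitute this into $\hat M_{jr}=\hat\omega_j^{-1/2}\langle\hat\psi_j,n^{-1}\sum_i(X_i-\bar X)s_r(Y_i)\rangle$. Up to $o_p(1)$ terms,
$$
\sqrt n\,\hat M_{j2}=\frac1{\sqrt n}\sum_i\eta_{ij}\Bigl\{s_2(Y_i)+\frac{\kappa_0}{\sqrt3\,\delta}\sum_\ell\frac{\omega_\ell\eta_{i\ell}}{\ell-j}\Bigr\},\qquad
\sqrt n\,\hat M_{j3}=\frac1{\sqrt n}\sum_i\eta_{ij}s_3(Y_i).
$$
Let $\zeta_\delta,z\in\mathbb R^2$ be the jointly Gaussian limits of these two columns after multiplication by $P^T$. Apply Lemma 2, with the first column of $\hat M$ as $A$. It shows that $T_3$ and $T_3^*$ converge in law to $\sigma_2([\zeta_\delta,z])^2$.

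*Step 4: the limit in $\delta$.* As $\delta\to0$, the pair $(\sqrt3\,\delta\zeta_\delta/\kappa_0,z)$ converges in law to a centered Gaussian pair $(\zeta,z)$. Its covariance is that of
$$
P^T\Bigl(\eta_j\sum_\ell\frac{\eta_\ell}{\ell-j}\Bigr)_{j\le3}\quad\text{and}\quad P^T(\eta_js_3)_{j\le3}.
$$
Thus $\operatorname{Var}\zeta=\operatorname{diag}(\gamma_1^2,\gamma_2^2)$ and $\operatorname{Var}z=I_2$.

For the cross-covariance, let $v$ be a column of $P$ and put $\xi=v^T(g_1,g_2,g_3)^T$. The variable $\xi$ is independent of $(\Theta,g_j-v_j^\circ\xi,g_\ell,b^Tg)$, where $v_j^\circ$ is the $j$th entry of $v$. Therefore
$$
\mathbb E(\eta_j\eta_\ell\,\Theta\xi\,s_3)=\epsilon v_j^\circ\,\mathbb E\{\Theta^3g_\ell\,q(W_1)\}=\epsilon\kappa\, v_j^\circ b_\ell .
$$
By (A.4), $\operatorname{Cov}(\zeta,z)$ has zero diagonal, and both off-diagonal entries equal $\rho:=\epsilon\kappa b_0>0$.

The product of the singular values of $[\zeta_\delta,z]$ is the absolute value of its determinant, and the larger one is $|\zeta_\delta|\{1+o_p(1)\}$. So $\sigma_2([\zeta_\delta,z])^2$ converges in law to
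$$
T^\circ=(\zeta_1z_2-\zeta_2z_1)^2/|\zeta|^2 .
$$

*Step 5: the tail of $T^\circ$.* Write $\zeta=(\gamma_1y_1,\gamma_2y_2)^T$ with $y\sim N(0,I_2)$. Given $y$, the variables $z_1$ and $z_2$ are independent normal. Their means are $\rho y_2/\gamma_2$ and $\rho y_1/\gamma_1$, and their variances are $1-\rho^2/\gamma_2^2$ and $1-\rho^2/\gamma_1^2$. Hence, given $y$, $T^\circ$ is the square of a $N(\mu_y,1-e_y)$ variable, where
$$
\mu_y=\rho\,\frac{y_1^2-y_2^2}{|\zeta|},\qquad e_y=\rho^2\frac{|y|^2}{|\zeta|^2}.
$$
Here $|\mu_y|=O(\rho|y|)$ and $e_y=O(\rho^2)$, uniformly in $y$.

The function $(\mu,e)\mapsto\mathbb P\{N(\mu,1-e)^2>x\}$ is even in $\mu$ and has bounded derivatives on $\mathbb R\times[0,1/2]$. With $\phi$ the standard normal density, Taylor's formula gives
$$
\mathbb P(T^\circ>x)=\mathbb P(\chi_1^2>x)+\sqrt x\,\phi(\sqrt x)\,\mathbb E(\mu_y^2-e_y)+O(\rho^4).
$$
Use polar coordinates for $y$, the identity $\mathbb E|y|^2=2$, and the Fourier series of the Poisson kernel. This yields
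$$
\mathbb E(\mu_y^2-e_y)=\frac{\rho^2}{2\pi}\int_0^{2\pi}\frac{\cos4\theta\,d\theta}{\gamma_1^2\cos^2\theta+\gamma_2^2\sin^2\theta}=\frac{\rho^2}{\gamma_1\gamma_2}\Bigl(\frac{\gamma_1-\gamma_2}{\gamma_1+\gamma_2}\Bigr)^2>0 .
$$
Fix $\epsilon$ so small that $\mathbb P(T^\circ>x)>\mathbb P(\chi_1^2>x)$. By the portmanteau theorem, the same strict inequality holds for $\sigma_2([\zeta_\delta,z])^2$ once $\delta$ is small. Fix such a $\delta$ and apply the portmanteau theorem again as $n\to\infty$. ∎

### A.6. Proof of Theorem 3.6

Condition on the $\tilde\psi_j$; the estimates in the proof of (i) are uniform in them. We work on the event that no slice is empty, whose probability tends to one.

The statistics are unchanged by translation and by invertible triangular transformations of the vectors $x_i=(\langle\tilde\psi_j,X_i\rangle)_{j\le N}$. We may therefore assume that $x_i$ has mean zero and identity covariance. Gaussian regression on the indices then gives, on an enlarged probability space,
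$$
x_i=LW_i+\Theta_iRg_i,\qquad R=(I-LL^T)^{1/2}.
$$
Here $L$ is $N\times k$ with $\|L\|\le1$, the vector $W_i/\Theta_i$ is standard normal in $\mathbb R^k$, and $g_i\sim N(0,I_N)$ is independent of $(\Theta_i,W_i,Y_i)$. Let $\mathbf x,\mathbf W,\mathbf g$ be the matrices with these rows, and put $\mathbf\Theta=\operatorname{diag}(\Theta_i)$.

*Step 1: a bound with known scales.* Condition also on $(\Theta_i,W_i,Y_i)_{i\le n}$. Choose a basis $[E_1,E_2]$ of $\mathcal S$ that is orthonormal for the inner product $s^T\mathbf\Theta^2s'$, such that $E_2$ has $d$ columns and $\mathbf W^TE_2=0$. Then $\mathbf x^TE_2=RG'$, where $G'=\mathbf g^T\mathbf\Theta E_2$. The matrix $G'$ has independent standard normal entries and is independent of $\mathbf x^TE_1$.

Let $M_m$ consist of the first $m$ rows of $\mathbf x^T[E_1,E_2]$. Choose nested $j$-dimensional spaces $\mathcal L_j\subset\mathbb R^{j+k}\subset\mathbb R^N$ orthogonal to the $k$ columns of $\mathbf x^TE_1$. Ky Fan's principle and Lemma 1 give
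$$
\sum_{j>k}\lambda_j(M_mM_m^T)\le\|P_{\mathcal L_{m-k}}RG'\|_F^2\le\|\Pi_{m-k}G'\|_F^2 .\tag{A.5}
$$
The projections are independent of $G'$, so the last terms have the joint law of $(\mathcal X_{m-k})_m$. We use the same notation for them.

*Step 2: the estimated scales.* For $w\in\mathbb R^n$ with slice means $\bar w_h$, Cauchy–Schwarz duality gives
$$
\min_c\sum_h\frac{n_h(\bar w_h-c)^2}{t_h}=\max_{0\ne s\in\mathcal S}\frac{(s^Tw)^2}{\sum_hn_ht_hs_h^2},
$$
where $s_h$ is the value of $s$ on slice $h$. Let $\bar\tau_h$ be the mean of $\Theta_i^2$ in slice $h$. For $t=\bar\tau$, the right side equals $|[E_1,E_2]^Tw|^2$. With $\hat C$ the sample covariance matrix of the $x_i$, it follows from (A.5) that
$$
\tilde T_m\le\rho_n\mathcal X_{m-k}\quad\text{for all }k<m\le N,\qquad\rho_n=\frac{\max_h\bar\tau_h/\tilde\tau_h}{\lambda_N(\hat C)} .\tag{A.6}
$$

The population covariance of $x_i$ in slice $h$ is
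$$
\tau_hI+L\{\operatorname{Var}(W\mid Y\in S_h)-\tau_hI\}L^T .
$$
Its leading block of order $2k+1$ differs from $\tau_hI$ by a matrix of rank at most $k$. The median eigenvalue of that block is therefore exactly $\tau_h$. The block has fixed size and $\mathbb E\Theta^4<\infty$, so the inequalities of Chebyshev and Weyl give $\tilde\tau_h=\tau_h+O_p(n^{-1/2})$. Likewise $\bar\tau_h=\tau_h+O_p(n^{-1/2})$.

We now use the following result of Oliveira (2016). If the $x_i\in\mathbb R^N$ are i.i.d. with $\mathbb Ex_ix_i^T=I$ and $\mathbb E(v^Tx_i)^4\le h^2$ for all unit vectors $v$, then with probability at least $1-\delta$,
$$
\lambda_N\Bigl(n^{-1}\sum_ix_ix_i^T\Bigr)\ge1-Ch\sqrt{\{N+2\log(2/\delta)\}/n},
$$
where $C$ is an absolute constant. Here $h^2=3\mathbb E\Theta^4$, and $|\bar x|^2=O_p(N/n)$. Hence $\rho_n\le1+O_p(\sqrt{N/n})$.

*Step 3: proof of* (i). Since $N=o(\sqrt n)$, we can choose $\epsilon_n$ with $\sqrt{N/n}=o(\epsilon_n)$ and $\epsilon_n\sqrt N\to0$. Then $\mathbb P(\rho_n>1+\epsilon_n)\to0$. By Pinsker's inequality, the total variation distance between $N(0,I)$ and $N(0,(1+\epsilon_n)I)$ in dimension $(N-k)d$ is $O(\epsilon_n\sqrt N)$. Together with (A.6), this proves (i).

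*Step 4: proof of* (ii). Now $N$ is fixed, so $\hat C\to I$ and $\bar\tau_h/\tilde\tau_h\to1$. The comparison in Step 2 is then two-sided:
$$
\tilde T_m=\{1+o_p(1)\}\sum_{j>k}\lambda_j(M_mM_m^T).
$$
Let $L_m$ consist of the first $m$ rows of $L$. Write $M_m=[A,C]$, where $A=L_m\mathbf W^TE_1+O_p(1)$ and $C=O_p(1)$.

The between-slice covariance of the first $m$ coordinates converges, up to signs, to $V_m$, which has rank $k$. So for $k\ge1$ there is $c>0$ such that $\sigma_k(A)\ge c\sqrt n$ and $\sigma_k(\mathbf W^TE_1)\ge c\sqrt n$ with probability tending to one. By Lemma 2, the first inequality in (A.5) is an equality up to $o_p(1)$. For $k=0$ it is an exact equality.

Write $P_m=P_{\mathcal L_{m-k}}$. Since $P_m\mathbf x^TE_1=0$, we have $P_mL\mathbf W^TE_1=O_p(1)$, and hence $P_mL=o_p(1)$. Thus $P_mR^2P_m=P_m+o_p(1)$. Given $P_m$, the variable $\|P_mRG'\|_F^2$ is a weighted sum of $(m-k)d$ independent $\chi_1^2$ variables, and all the weights tend to one. This proves (ii). ∎
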